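\documentclass[12pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{times}
\usepackage{cite}
\begin{document}
\begin{titlepage}

\title{Continuity of the transition to reflective scattering and a lower bound on the inelastic cross--section}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that unitarity, crossing and analyticity in energy force a monotonic transition from shadow to reflective scattering to be continuous, with no phase jump and no complete absorption. For any analytic unitarization of an input with Regge phase at most $\pi\lambda/2$, $\lambda<1$, we prove that $\sigma_{inel}\geq\cot(\pi\lambda/2)\,|\rho|\,\sigma_{tot}$ and identify the $U$--matrix as the extremal scheme. The law $\sigma_{inel}\sim\ln s$ turns out to be the slowest possible under unitarity saturation, and we determine which schemes obey it.
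\end{abstract}
\end{titlepage}
\setcounter{page}{2}

\section*{Introduction}

Unitarity allows the imaginary part of the elastic amplitude to reach twice its black disk value. Beyond the black disk value, a further rise of the amplitude lowers the inelastic overlap function of Van Hove \cite{vanh}. This is the reflective scattering mode \cite{plb93,refl}. Indications of its onset at the LHC have been reported in \cite{alkin,tamas}.

Troshin and Tyurin \cite{tt24} have considered the transition to this mode for a purely imaginary amplitude. They argued that a regular, monotonically rising $U$--matrix makes the amplitude continuous, whereas the scattering phase has to jump when the $S$--matrix element passes through zero. They also pointed to the asymptotic laws $\sigma_{tot}\sim\ln^2s$ and $\sigma_{inel}\sim\ln s$, and expected the difference between them to be independent of the unitarization method.

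The real part has entered this discussion through models or additional assumptions. It was included in particular parameterizations in \cite{anis,bron}, and it was noted in \cite{nekr} that a nonzero real part would prevent complete absorption. The relation $\rho\sim\sigma_{inel}/\sigma_{tot}$ is obtained in \cite{tt26} by assuming that the $U$--matrix has a small constant phase. Families of unitarization schemes were studied in \cite{cps}, and recent comparisons of the eikonal and rational schemes can be found in \cite{luna,li}. The general bounds of \cite{martin,wmrs} restrict the growth of $\sigma_{inel}$ from above only.

We treat the transition for a complex amplitude without choosing a scheme. Continuity is derived, with the best possible modulus, and the phase jump is shown to be an artifact of neglecting the real part. We then obtain a sharp lower bound on $\sigma_{inel}$ at each energy, a stronger bound for the schemes of exponential type, and a necessary and sufficient condition for the $\ln s$ law. The main tools come from network theory: the gain--phase relation of Bode \cite{bode} and the angle inequality of Brune \cite{brune}. Both are derived below in the form needed. The use of bounded analytic functions to restrict energy dependence is familiar from causality bounds \cite{cemz,hz}.

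\section{Standard relations}

We consider the crossing--even amplitude, neglect masses compared with $\sqrt s$, measure $s$ in fixed units and put $y=\ln s$. In the impact parameter representation
\begin{equation}\label{sm}
S(s,b)=1+2if(s,b)=\kappa e^{2i\delta},\qquad \mbox{Im}f=|f|^2+h ,
\end{equation}
where $h=(1-\kappa^2)/4$ is the inelastic overlap function. The cross--sections, assumed finite, and the forward real to imaginary ratio $\rho$ are given by
\begin{equation}\label{cs}
\{\sigma_{tot},\ \sigma_{el},\ \sigma_{inel},\ \rho\sigma_{tot}\}
=8\pi\int_0^\infty b\,db\,\{\mbox{Im}f,\ |f|^2,\ h,\ \mbox{Re}f\}.
\end{equation}
Whatever the origin of the amplitude, one can define
\begin{equation}\label{udef}
u=\frac{1-S}{1+S}=re^{-i\psi},\qquad f=\frac{iu}{1+u}.
\end{equation}
Unitarity means $|\psi|\leq\pi/2$. The case considered in \cite{tt24} is $\psi=0$. Substitution gives (cf. \cite{tt26})
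\begin{equation}\label{alg}
S=\frac{1-r^2+2ir\sin\psi}{|1+u|^2},\qquad
\mbox{Re}f=\frac{r\sin\psi}{|1+u|^2},\qquad
h=\frac{r\cos\psi}{|1+u|^2}.
\end{equation}
The shadow mode, $\mbox{Im}f<1/2$, is therefore the region $r<1$, and the reflective mode is the region $r>1$. Also,
\begin{equation}\label{kap}
\kappa^2=\frac{1-2r\cos\psi+r^2}{1+2r\cos\psi+r^2}\geq\tan^2\frac{\psi}{2},
\end{equation}
with equality at $r=1$.

We shall refer to three assumptions on the energy dependence at fixed $b$.
\begin{itemize}
\item[(A)] $S$ is the boundary value of a nonconstant function analytic in $\mbox{Im}\,s>0$, where $|S|\leq1$ and $S(-s^*,b)=S^*(s,b)$.
\item[(M)] $\ell(y)=\ln r$ coincides almost everywhere with a nondecreasing function. Jumps are not excluded beforehand.
\item[(R)] $\ell$ is absolutely continuous, and $\lambda_-\leq d\ell/dy\leq\lambda_+$ with constants $0\leq\lambda_-\leq\lambda_+<1$.
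\end{itemize}
Assumption (A) is the usual high--energy form of causality, unitarity and crossing at fixed impact parameter \cite{cemz}. We do not derive it from axiomatic field theory. Assumption (M) is the monotonicity supposed in \cite{tt24}. Assumption (R) strengthens it by limiting the rate of growth.

\section{Real part of the amplitude in the shadow and reflective modes}

The phase of $S$ cannot be recovered from its modulus, since $S$ may have zeros. The function $u$ has neither zeros nor poles: (A) and the maximum principle give $|S|<1$, i.e. $\mbox{Re}\,u>0$, in the open half--plane.

Put $z=-is=e^\xi$ with $\xi=y+i\theta$. The half--plane becomes the strip $|\theta|<\pi/2$, and physical energies lie on the side $\theta=-\pi/2$. The function $L(\xi)=\ln u$ is analytic in the strip, is real at $\theta=0$ and has a bounded imaginary part. The following derivation uses only these properties and (M).

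After a conformal map of the strip onto a disk, a function with bounded imaginary part belongs to the Hardy class $H^2$ and is the Poisson integral of its boundary values \cite{duren}. By crossing, $\mbox{Re}L$ has the same boundary value $\ell(y)$ on both sides of the strip. The sum of the Poisson kernels of the two sides is
\begin{equation}\label{pk}
P_\theta(x)=\frac{\cos\theta\cosh x}{\pi(\cosh^2x-\sin^2\theta)}
=\mbox{Re}\,\frac{1}{\pi\cosh(x+i\theta)}>0 .
\end{equation}
Hence $\int|\ell|e^{-|y|}dy<\infty$, and
\begin{equation}\label{pois}
L(\xi)=\frac1\pi\int_{-\infty}^{\infty}\frac{\ell(y')\,dy'}{\cosh(\xi-y')},\qquad
L'(\xi)=\frac1\pi\int_{-\infty}^{\infty}\frac{d\ell(y')}{\cosh(\xi-y')}.
\end{equation}
There is no imaginary constant in the first formula because $L$ is real at $\theta=0$. The second follows by integration by parts. The boundary terms vanish, since monotonicity and integrability give $\ell e^{-|y|}\to0$.

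By the Cauchy--Riemann equations, $\partial_\theta\mbox{Im}L=\mbox{Re}L'$. Integrating Eq. (\ref{pk}) over the angle, we find for $0<\theta<\pi/2$
\[
-\mbox{Im}L(y-i\theta)=\frac1{2\pi}\int\ln\frac{\cosh(y-y')+\sin\theta}{\cosh(y-y')-\sin\theta}\,d\ell(y').
\]
The measure $d\ell$ is nonnegative and the integrand increases with $\theta$. The limit $\theta\to\pi/2$ therefore exists at every $y$, and we define physical values by this limit:
\begin{equation}\label{bode}
\psi(y)=\int G(y-y')\,d\ell(y'),\qquad G(x)=\frac1\pi\ln\coth\frac{|x|}{2}.
\end{equation}
This is the Bode relation for a monotonic function which is allowed to have jumps. The kernel is positive and $\int G\,dx=\pi/2$. Under (R), $\psi$ is the convolution of an integrable function with a bounded one. It is then continuous, and
\begin{equation}\label{psib}
\pi\lambda_-/2\leq\psi(s,b)\leq\pi\lambda_+/2 .
\end{equation}

Low energies, where the impact parameter representation is inadequate, have little effect on Eq. (\ref{psib}). Suppose that (A) and (R) hold only for $|s|>s_0$. Continue $\ell$ below $\ln s_0$ with the constant slope $\lambda_-$, and let $L_1$ be the corresponding integral (\ref{pois}). Its phase obeys Eq. (\ref{psib}). The difference $D=L-L_1$ has $|\mbox{Im}D|\leq\pi$, and $\mbox{Re}D=0$ almost everywhere on the imaginary $z$--axis for $|z|>s_0$. Being locally of class $H^2$, it extends by reflection, $D(-z^*)=-D^*(z)$, to the whole region $|z|>s_0$. There $\mbox{Im}D$ is a bounded harmonic function, odd under $z\to-z$, so it vanishes at infinity. The Schwarz lemma for harmonic functions gives $|\mbox{Im}D|\leq4\arctan(s_0/|z|)$. Thus the limits in Eq. (\ref{psib}) shift by at most $4s_0/s$, uniformly in $b$.

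\section{Continuity of the transition between the two modes}

In this section we assume (A) and (M), and suppose that $r$ takes values both below and above unity.

A jump of $\ell$ at some $y$ would make the integral (\ref{bode}) infinite there, in conflict with $\psi\leq\pi/2$. So $\ell$ is continuous, and its Poisson integral tends to $\ell(y)$ at every point.

To find how fast $\ell$ can change, fix $s_1<s_2$ and put $k=s_1/s_2$, $k'=\sqrt{1-k^2}$. We compare with the equilibrium potential of this interval, as is usual in potential theory. It is generated by
\begin{equation}\label{ell}
L_0(z)=\int_0^z\frac{s_2\,dz'}{\sqrt{z'^2+s_1^2}\,\sqrt{z'^2+s_2^2}},\qquad \mbox{Re}\,z>0 .
\end{equation}
This function is bounded, continuous up to the boundary and real for $z>0$. Write $L_0(-is)=\ell_0-i\psi_0$, and let ${\bf K}$ be the complete elliptic integral of the first kind. For $s<s_1$, $\ell_0$ is constant and $\psi_0$ rises from $0$ to ${\bf K}(k)$. For $s_1<s<s_2$, $\psi_0={\bf K}(k)$ and $\ell_0$ rises by ${\bf K}(k')$. For $s>s_2$, $\ell_0$ is constant and $\psi_0$ falls to $0$.

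Eq. (\ref{bode}) thus applies to $L_0$ as well. Since $G$ is positive and even,
\[
{\bf K}(k)\ln\frac{r(s_2)}{r(s_1)}\leq\int\psi_0\,d\ell=\int\psi\,d\ell_0\leq\psi_*{\bf K}(k'),
\]
where $\psi_*\leq\pi/2$ is the supremum of $\psi$ on $[s_1,s_2]$. Therefore {\it every amplitude satisfying (A) and (M) obeys}
\begin{equation}\label{mod}
0\leq\ln\frac{r(s_2,b)}{r(s_1,b)}\leq\psi_*\frac{{\bf K}(k')}{{\bf K}(k)}\leq\frac\pi2\,\frac{{\bf K}(k')}{{\bf K}(k)} .
\end{equation}
The last expression is the Gr\"otzsch modulus. It tends to zero as $s_2\to s_1$ and is less than $\ln(4s_2/s_1)$ \cite{lv}. The bound cannot be improved: for any real $c$ and $0<\psi_*\leq\pi/2$, the function $u=\exp[c+\psi_*L_0/{\bf K}(k)]$ satisfies (A) and (M) and attains it.

Consider now the scattering phase. The measure $d\ell$ is nonzero, so Eq. (\ref{bode}) bounds $\psi$ below by a positive constant on every bounded interval of $y$. By Eq. (\ref{alg}), $\mbox{Re}f>0$ and $\mbox{Im}S>0$ at all energies. We may then take $0<\delta<\pi/2$, with
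\begin{equation}\label{del}
\cot2\delta=\frac{1-r^2}{2r\sin\psi}.
\end{equation}
Let $s_r$ be a transition energy, $r(s_r,b)=1$. As $s\to s_r$, the numerator tends to zero and the denominator stays away from zero. Hence {\it $S$ does not vanish at any physical energy, and the phase passes continuously through $\pi/4$ at the transition}:
\begin{equation}\label{tr}
\delta(s_r,b)=\frac\pi4,\qquad S(s_r,b)=i\tan\frac{\psi(s_r,b)}{2}\neq0 .
\end{equation}
Under (R), both $\kappa$ and $\delta$ are continuous at all energies, and Eqs. (\ref{kap}) and (\ref{psib}) give
\begin{equation}\label{gray}
\kappa(s,b)\geq\tan\frac{\pi\lambda_-}{4}\ \ \mbox{for all }s,\qquad
\kappa(s_r,b)\leq\tan\frac{\pi\lambda_+}{4}.
\end{equation}
The ring around the reflective region is thus never completely black. For $u\propto(-is)^{0.1}$, for example, $\kappa(s_r,b)\simeq0.08$.

The zero of $S$ found in the purely imaginary approximation lies off the real axis. By Eqs. (\ref{pk}) and (\ref{pois}), $\mbox{Re}L'>0$. The ratio $[L(\xi_2)-L(\xi_1)]/(\xi_2-\xi_1)$ is an average of $L'$ over a segment, so it cannot vanish, and $L$ takes no value twice (the Noshiro--Warschawski argument). On the line $\theta=0$ it increases from $\ell(-\infty)<0$ to $\ell(+\infty)>0$. Since $S=0$ means $L=0$, {\it $S$ has exactly one zero in $\mbox{\rm Im}\,s>0$, which is simple and lies on the imaginary axis}. The obstacle to an exponential representation of the reflective mode is the logarithmic branch point of $\ln S$ at this imaginary energy.

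\section{Inelastic cross--section in an arbitrary unitarization scheme}

Eq. (\ref{alg}) shows that $\mbox{Re}f=h\tan\psi$. Let (A) and (R) hold at all $b$ with the same $\lambda_\pm$. Then Eqs. (\ref{cs}) and (\ref{psib}) give, at every energy,
\begin{equation}\label{two}
\sigma_{inel}\tan\frac{\pi\lambda_-}{2}\leq\rho\,\sigma_{tot}\leq\sigma_{inel}\tan\frac{\pi\lambda_+}{2}.
\end{equation}
This establishes the relation $\rho\sim\sigma_{inel}/\sigma_{tot}$ of \cite{tt26} whenever $\lambda_->0$, with explicit constants and with no assumption on the phase or on the shape in $b$.

The right inequality can also be obtained from the input amplitude alone, without (A), (M) or (R). Extending the approach of \cite{cps} to several inputs, we call a {\it scheme} any function ${\cal S}(w_1,\dots,w_n)$ which is analytic for $\mbox{Re}\,w_j>0$, satisfies $|{\cal S}|<1$ there, and is real for positive $w_j$. Examples are the eikonal $e^{-2w}$ and the $U$--matrix $(1-w)/(1+w)$. Products and convex combinations of schemes are schemes, so multichannel eikonal and $U$--matrix models are included. The physical matrix element is ${\cal S}$ evaluated on inputs $w_j(s,b)$, for which we suppose
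\begin{equation}\label{inp}
|\arg w_j(s,b)|\leq\varphi\equiv\pi\lambda/2,\qquad 0<\lambda<1 .
\end{equation}
This holds for any sum of terms $(-is)^\Delta\omega(b)$ with $\omega>0$ and $|\Delta|\leq\lambda$, where $1+\Delta$ is the intercept of the exchange.

Put ${\cal U}=(1-{\cal S})/(1+{\cal S})$, so that $\mbox{Re}\,{\cal U}>0$, and take first $n=1$. The functions $\arg w\pm\arg{\cal U}(w)$ are bounded and harmonic in the quadrant $0<\arg w<\pi/2$. They vanish on the real axis and have nonnegative lower limits on the imaginary axis. By the maximum principle for bounded functions they are nonnegative. With the mirror quadrant, this gives Brune's inequality
\begin{equation}\label{brune}
|\arg{\cal U}(w)|\leq|\arg w| .
\end{equation}
For several inputs $w_j=|w_j|e^{i\theta_j}$, apply Eq. (\ref{brune}) to the function
\[
\zeta\mapsto{\cal U}\big(|w_1|\zeta^{\theta_1/\varphi},\dots,|w_n|\zeta^{\theta_n/\varphi}\big)
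\]
at $\zeta=e^{i\varphi}$. It is defined for $\mbox{Re}\,\zeta>0$ because $|\theta_j|\leq\varphi$, and it is real for $\zeta>0$. We obtain $|\psi|\leq\varphi$, i.e. $|\mbox{Re}f|\leq h\tan\varphi$. Integration over $b$ shows that, {\it for every scheme and every input obeying Eq. (\ref{inp})},
\begin{equation}\label{main}
\sigma_{inel}(s)\geq\cot\frac{\pi\lambda}{2}\;|\rho(s)|\,\sigma_{tot}(s).
\end{equation}

To examine equality, take a single input with $\arg w=-\varphi$. Call the scheme {\it normalized} if it reproduces the Born term, i.e. if ${\cal U}(w)/w\to1$ as $w\to0$ in $|\arg w|\leq\varphi$. Since $h>0$, equality in Eq. (\ref{main}) requires equality in Eq. (\ref{brune}) at some nonreal $w$. One of the two nonnegative harmonic functions then vanishes at an interior point, and hence everywhere. This gives ${\cal U}=cw$ or ${\cal U}=c/w$, and normalization leaves ${\cal U}=w$. Conversely, ${\cal U}=w$ gives equality at all energies. Thus {\it the $U$--matrix is the only normalized scheme which saturates Eq. (\ref{main}), even at a single energy}.

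A stronger bound holds for the schemes of exponential type, by which we mean that ${\cal S}$ has no zeros and is positive for positive $w_j$. Then $-\ln{\cal S}$ is analytic, has a positive real part and is real for positive $w_j$. The argument just given for ${\cal U}$ applies to it, so $S=e^{-p+iq}$ with $|q|\leq p\tan\varphi$. We have $2h=e^{-p}\sinh p$ and $2|\mbox{Re}f|\leq e^{-p}|q|$. Also, since $p\leq2\sinh(p/2)$,
\[
4|f|^2=(1-e^{-p})^2+4e^{-p}\sin^2\frac q2\leq\frac{(1-e^{-p})^2}{\cos^2\varphi}.
\]
It follows that
\begin{equation}\label{pq}
|\mbox{Re}f|\leq h\tan\varphi\,\frac{p}{\sinh p},\qquad
v\equiv\cos^2\varphi\,\frac{|f|^2}{h}\leq\tanh\frac p2 .
\end{equation}
Now $p/\sinh p=Q(\tanh(p/2))$, where
\begin{equation}\label{Q}
Q(v)=\frac{1-v^2}{2v}\ln\frac{1+v}{1-v}=1-\sum_{m=1}^\infty\frac{2v^{2m}}{4m^2-1}.
\end{equation}
The series shows that $Q$ is decreasing and concave on $[0,1]$. Hence $|\mbox{Re}f|\leq hQ(v)\tan\varphi$. Jensen's inequality with the weight $h\,b\,db$ gives, {\it for every scheme of exponential type},
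\begin{equation}\label{expb}
|\rho|\,\sigma_{tot}\leq\sigma_{inel}\tan\varphi\;
Q\!\left(\cos^2\varphi\,\frac{\sigma_{el}}{\sigma_{inel}}\right).
\end{equation}
For a given $\lambda$, forward data which satisfy Eq. (\ref{main}) but violate Eq. (\ref{expb}) would exclude all such schemes. No reconstruction of the impact parameter profile is needed for this test.

The inequalities can also be read as bounds on the bare intercept. As an illustration, neglect the odd amplitude and take the central TOTEM values at 13 TeV: $\sigma_{tot}=110.6$ mb, $\sigma_{el}=31.0$ mb, $\sigma_{inel}=79.5$ mb and $\rho=0.10$ \cite{totem}. Eq. (\ref{main}) requires $\lambda\gtrsim0.088$, and Eq. (\ref{expb}) requires $\lambda\gtrsim0.098$. Both numbers share the uncertainty of $\rho$, which is about 10\%.

\section{Asymptotic growth of the inelastic cross--section}

The forward dispersion relation for the even amplitude reads
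\[
\rho\sigma_{tot}=\frac{2s}{\pi}\,\mbox{P}\!\int_{s_0}^\infty\frac{\sigma_{tot}(s')\,ds'}{s'^2-s^2}+O(1/s).
\]
Since $G'(x)=-1/(\pi\sinh x)$, it can be written as
\begin{equation}\label{dr}
\rho\sigma_{tot}=\frac{d}{dy}\int_{y_0}^\infty G(y-y')\,\sigma_{tot}(y')\,dy'+O(e^{-y}),\qquad y_0=\ln s_0 .
\end{equation}
Let $\sigma_{tot}\simeq Cy^\gamma$ with $0<\gamma\leq2$. By dominated convergence, the integral in Eq. (\ref{dr}) is asymptotic to $(\pi/2)\sigma_{tot}$. Integrating Eq. (\ref{main}) over $y$, we get
\begin{equation}\label{av}
\liminf_{y\to\infty}\frac{1}{\sigma_{tot}(y)}\int_{y_0}^y\sigma_{inel}(y')\,dy'\geq\frac\pi2\cot\frac{\pi\lambda}{2}.
\end{equation}
If $d\sigma_{tot}/dy\simeq2Cy$, the derivative in Eq. (\ref{dr}) can be moved onto $\sigma_{tot}$. This gives the familiar $\rho\sigma_{tot}\simeq\pi Cy$ (cf. \cite{kk}), and no averaging is needed:
\begin{equation}\label{ln}
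\liminf_{s\to\infty}\frac{\sigma_{inel}(s)}{\ln s}\geq\pi C\cot\frac{\pi\lambda}{2}.
\end{equation}
So {\it such a $\ln^2s$ rise of the total cross--section requires the inelastic one to grow at least as $\ln s$, in every scheme and for every profile in $b$}.

Under (A) and (R), Eq. (\ref{two}) gives Eqs. (\ref{av}) and (\ref{ln}) with $\lambda=\lambda_+$. If $\lambda_->0$, it also bounds the upper limits by the same expressions with $\lambda=\lambda_-$. In the case of Eq. (\ref{ln}), $\sigma_{inel}$ is then exactly of order $\ln s$. The restriction $\lambda<1$ cannot be dropped: $u=-is\,e^{-\mu b}$ satisfies (A) and (M) and gives $\sigma_{tot}\sim\ln^2s$ with $\sigma_{inel}=0$.

It remains to see whether unitarity saturation by itself implies the $\ln s$ law. Take the standard input
\begin{equation}\label{std}
w=g(-is)^\lambda e^{-\mu b}=e^{x-i\varphi},\qquad x=X-\mu b,\quad X=\lambda y+\ln g ,
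\end{equation}
and any normalized scheme with ${\cal S}(w)\to-1$ as $w\to+\infty$. As ${\cal S}$ is bounded, this limit is uniform in $|\arg w|\leq\varphi$ by Lindel\"of's theorem. The functions $f$ and $h$ depend on $x$ only and are $O(e^x)$ as $x\to-\infty$. Eq. (\ref{cs}) becomes
\begin{equation}\label{sx}
\{\sigma_{tot},\ \sigma_{inel}\}=\frac{8\pi}{\mu^2}\int_{-\infty}^X(X-x)\,\{\mbox{Im}f,\ h\}\,dx .
\end{equation}
Since $\mbox{Im}f\to1$ as $x\to\infty$, all these schemes give $\sigma_{tot}\simeq4\pi(\lambda/\mu)^2\ln^2s$. For $\sigma_{inel}$, divide by $X$ and use monotone convergence at $x>0$ and dominated convergence at $x<0$:
\begin{equation}\label{J}
\lim_{s\to\infty}\frac{\sigma_{inel}}{\ln s}=\frac{8\pi\lambda}{\mu^2}J,\qquad J=\int_{-\infty}^\infty h\,dx\leq\infty .
\end{equation}

The function $[1-{\cal S}(e^\zeta)]/2$ is real on the line $\mbox{Im}\,\zeta=0$ and equals $-if$ on the line $\mbox{Im}\,\zeta=-\varphi$. Between these lines it tends to $0$ on the left and to $1$ on the right. The imaginary part of Cauchy's theorem for a long rectangle gives $\int\mbox{Re}f\,dx=\varphi$. Together with $\mbox{Re}f\leq h\tan\varphi$ and the equality case of Eq. (\ref{brune}), this yields
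\begin{equation}\label{Jb}
J\geq\varphi\cot\varphi ,
\end{equation}
with equality for the $U$--matrix only. The $U$--matrix thus attains the constant in Eq. (\ref{ln}), and {\it every other normalized scheme saturating unitarity gives an asymptotically larger inelastic cross--section}.

To decide when $J$ is finite, note that the hyperbolic distance between $e^{x-i\varphi}$ and $e^x$ in the right half--plane does not depend on $x$. By the Schwarz--Pick lemma, the distance between their images in the unit disk is bounded. The distance from $0$ to $S$ is $\ln[(1+|S|)/(1-|S|)]$. By the triangle inequality, the ratio of $1-|{\cal S}(e^{x-i\varphi})|$ to $1-|{\cal S}(e^x)|$ therefore lies between two positive constants. The first quantity lies between $2h$ and $4h$, and the second equals $1+{\cal S}(e^x)$ at large $x$. Consequently, {\it the law $\sigma_{inel}\sim\ln s$ holds if and only if}
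\begin{equation}\label{crit}
\int_1^\infty[1+{\cal S}(w)]\,\frac{dw}{w}<\infty .
\end{equation}

This condition can fail even for monotonic amplitudes. For $0<a<1$ let
\begin{equation}\label{ex}
{\cal U}_a(w)=\frac{[1+\ln(1+w)]^a-1}{a}.
\end{equation}
This function maps the upper half--plane into itself and is positive for $w>0$. The Poisson formula for its argument gives, with some $0\leq\eta(\tau)\leq1$,
\[
\arg{\cal U}_a=\int_0^\infty\frac{\eta(\tau)\,\mbox{Im}\,w}{|w+\tau|^2}\,d\tau,\qquad
\frac{w\,{\cal U}_a'}{{\cal U}_a}=\int_0^\infty\frac{\eta(\tau)\,w}{(w+\tau)^2}\,d\tau .
\]
The first formula implies $|\arg{\cal U}_a|\leq|\arg w|$, so ${\cal U}_a$ defines a scheme. It is normalized and saturates unitarity. In the second formula, for $\mbox{Re}\,w>0$,
\[
\mbox{Re}\frac{w}{(w+\tau)^2}=\frac{(|w|^2+\tau^2)\,\mbox{Re}\,w+2\tau|w|^2}{|w+\tau|^4}>0,
\]
and the integral equals $1$ when $\eta\equiv1$. Hence $0\leq\mbox{Re}(w\,{\cal U}_a'/{\cal U}_a)\leq1$.

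With the input (\ref{std}), the amplitude therefore satisfies (A), and (R) with $\lambda_-=0$ and $\lambda_+=\lambda$. The function $r$ rises monotonically to infinity with $s$, and falls monotonically with $b$ with an exponential tail. But $h\simeq ax^{-a}$ as $x\to\infty$, and Eq. (\ref{sx}) gives
\begin{equation}\label{exs}
\sigma_{inel}\simeq\frac{8\pi a}{\mu^2(1-a)(2-a)}\,(\lambda\ln s)^{2-a}.
\end{equation}
Every power of $\ln s$ between the first and the second is thus compatible with unitarity saturation.

\section{Conclusion}

The continuous transition between the two modes, obtained in \cite{tt24} from a regular $U$--matrix, is a property of every monotonic amplitude which is unitary, crossing--even and analytic in energy at fixed $b$. Its rate is limited by the sharp bound (\ref{mod}). The scattering phase goes through $\pi/4$ without a jump, and the zero of $S$ lies at an imaginary energy.

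The rational form is singled out by an extremal property. For an input of fixed Regge phase it gives the smallest ratio $\sigma_{inel}/(|\rho|\sigma_{tot})$ at each energy, Eq. (\ref{main}). For the input (\ref{std}) it also gives the smallest asymptotic inelastic cross--section among the schemes saturating unitarity. All of those schemes have $\sigma_{inel}/\sigma_{tot}\to0$, in agreement with \cite{tt24}. The $\ln s$ law, however, is independent of the scheme only as a lower bound, and it holds precisely under the condition (\ref{crit}).

These results concern the crossing--even amplitude, and they do not decide whether the reflective mode is realized in nature. Eqs. (\ref{main}) and (\ref{expb}) require the input phase to be bounded uniformly in $b$. A Regge pole with a linear trajectory does not meet this requirement, since its complex slope takes the input outside the unitarity domain at large $b$ \cite{li}. For such an input the local inequality $|\mbox{Re}f|\leq h\tan|\arg w|$ remains valid wherever $\mbox{Re}\,w>0$.

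\end{document}
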